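# A SHARP FORM OF CRAMÉR'S RUIN THEOREM FOR FARIMA AND RELATED PROCESSES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbe and McCormick found an equivalent of the logarithm of the ruin probability for $(g,F)$-processes, a class which contains fractionally integrated random walks. We find an equivalent of the probability itself, for every positive order of integration $\gamma$. When $\gamma>1$, the innovations need only satisfy Cramér's condition. For FARIMA processes the equivalent is then $Ct^{-r}\exp(-\theta t^{1/\gamma})$ with explicit constants, and with an extra factor $\sqrt{\log t}$ at $\gamma=3/2$. When $\gamma<1$, we require some regularity of the upper tail of the innovations, and we show that some such requirement is necessary.

## 1. Introduction.

Let $M$ be the maximum of a nonlattice random walk with negative drift. If the moment generating function of the increments equals $1$ at some positive $\kappa$ and is finite slightly beyond, Cramér's theorem gives
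$$P\{M>t\}\sim Ce^{-\kappa t};$$
see Feller (1971). Barbe and McCormick (2008) asked what becomes of this estimate when the random walk is replaced by a FARIMA process or, more generally, by a $(g,F)$-process. They considered a full extension to be out of reach, and determined $\log P\{M>t\}$ to first order. This paper provides the full extension.

Earlier work is of three kinds. For short memory, Cramér-type estimates are due to Gerber (1982) and Promislow (1991), and to Araman and Glynn (2006) for perturbed random walks. For Gaussian processes with long memory, exact asymptotics involving Pickands' constants are due to Hüsler and Piterbarg (1999) and Dieker (2005), among others. For non-Gaussian light-tailed linear processes with long memory, the ruin estimates we know of are logarithmic, namely those of Barbe and McCormick (2008) and, for stationary increments, Ghosh and Samorodnitsky (2010).

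Two sharp results on neighboring questions should also be mentioned. Perfilev and Wachtel (2017) obtained local asymptotics for the area under the first excursion of a random walk, a functional akin to $M$ when $\gamma=2$. Chakrabarty and Samorodnitsky (2023) showed, under density and moment matching conditions, that a fractional Brownian motion with drift governs the clusters of large deviations of a long memory moving average. The same process appears below.

Our proof uses exponential tilting as in Bahadur and Ranga Rao (1960) and Book (1972), and a local limit argument in the manner of Stone (1965). It follows the discretization scheme of Pickands (1969), in the form developed by Albin (1990) and Albin and Choi (2010).

Section 2 states the results. Section 3 interprets them and makes them explicit for FARIMA processes. Section 4 contains two general lemmas. The results of section 2 are proved in section 5, and that of section 3 in section 6.

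**Notation.** The letters $c$ and $C$ denote positive constants which may change from line to line. We write $x\asymp y$ for $cy\le x\le Cy$. Unspecified limits are as $t\to\infty$. We use freely the uniform convergence theorem, Potter's bounds and Karamata's theorem; see Bingham, Goldie and Teugels (1989).

## 2. Main result.

Let $(X_i)_{i\ge1}$ be independent with distribution function $F$ and mean $\mu$. Let $g(x)=\sum_{i\ge0}g_ix^i$, and set $g_i=0$ for $i<0$. The $(g,F)$-process and its maximum are
$$S_n=\sum_{0\le i<n}g_iX_{n-i},\qquad M=\sup_{n\ge1}S_n .$$
Write $\varphi(z)=Ee^{zX_1}$, $\psi=\log\varphi$, $m=\psi'$ and $dF_z(x)=e^{zx}dF(x)/\varphi(z)$. Let $p$ be the mass of $F$ at the right endpoint of its support, with $p=0$ if that endpoint is infinite. Throughout, $\mathcal E$ is a standard exponential random variable independent of everything else.

**Assumption on $g$.** *The coefficient $g_0$ is not $0$, the sequence $(g_n)$ is ultimately positive, and, for some $\gamma>0$,*
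$$\lim_{n\to\infty}n\,(g_n/g_{n-1}-1)=\gamma-1. \tag{2.1}$$
*If $\gamma=1$, the sequence either has a positive finite limit or is ultimately monotone.*

**Assumption on $F$.** *The mean $\mu$ is negative, $\varphi(\kappa)=1$ for some $\kappa>0$, and $\varphi$ is finite in a neighborhood of $[0,\kappa]$. If $\gamma=1$, then $F$ is nonlattice.*

The limit $g_\infty=\lim g_n$ exists in $[0,\infty]$. It is infinite if $\gamma>1$ and null if $\gamma<1$. We consider three cases.

**(I)** $g_\infty=\infty$.

**(II)** $0<g_\infty<\infty$, and $\varphi$ is finite in a neighborhood of each $\kappa g_i/g_\infty$.

**(III)** $g_\infty=0$, the $g_i$ are nonnegative (positive if $p>0$), $\varphi$ is finite on $[0,\infty)$, and one of the following holds at infinity:

- **(IIIa)** $m'(z)=O(z^{\beta-2})$ for some $\beta$ with $\beta(1-\gamma)<1$;
- **(IIIb)** $m'$ is regularly varying of index $\beta-2$ with $\beta(1-\gamma)\ge1$.

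Every regularly varying $m'$ satisfies (IIIa) or (IIIb).

Set $w(u)=\kappa u^{\gamma-1}$ and $b=\kappa m(\kappa)>0$. Outside case (IIIb), set
$$a=\int_0^1w\,m(w)\,du,\qquad v=\int_0^1w^2m'(w)\,du .$$
Since $uw'=(\gamma-1)w$ and $\psi(\kappa)=0$, integration by parts gives
$$\int_0^1\psi(w)\,du=(1-\gamma)a,\qquad b=\gamma a+(\gamma-1)v. \tag{2.2}$$
The constant $a$ is positive. This follows from (2.2) if $\gamma>1$, and from $w\ge\kappa$ otherwise.

The exponential part of our estimate is the Chernoff bound at the worst time. Define
$$K_n(\lambda)=\sum_{0\le i<n}\psi(\lambda g_i),\qquad I_n(t)=\sup_{\lambda\ge0}\bigl(\lambda t-K_n(\lambda)\bigr),\qquad I(t)=\inf_{n\ge1}I_n(t).$$
A *saddle point* is a pair $(N,\lambda)$, depending on $t$, such that the integer $N$ tends to infinity and
$$\lambda g_N=\kappa+O(1/N),\qquad K_N'(\lambda)=t+O(g_N). \tag{2.3}$$
Saddle points exist by Lemma 5.1.2. We fix one and set
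$$z_i=\lambda g_i,\qquad \sigma^2=\lambda^2K_N''(\lambda),\qquad \rho=\bigl(b^2+(1-\gamma)b\,\sigma^2/N\bigr)^{-1/2},$$
$$d_n(k)^2=\sum_{0\le i<n}(z_i-z_{i-k})^2 .$$

Let $B_H$ be a standard fractional Brownian motion of index $H\in(0,1]$. Pickands' constant is positive and finite, and satisfies (Hüsler, 1999; Albin and Choi, 2010)
$$\mathcal H_{2H}=\lim_{\eta\to0}\eta^{-1}P\bigl\{\mathcal E+\sqrt2B_H(r\eta)-(r\eta)^{2H}\le0\ \text{ for all integers } r\ge1\bigr\}. \tag{2.4}$$
In particular, $\mathcal H_1=1$ and $\mathcal H_2=1/\sqrt\pi$. We define a factor $h$ as follows.

- In case (I) with $\gamma\le3/2$, let $H=\gamma-1/2$ and let $\ell$ be the least $k$ such that $d_N(k)^2\,\mathrm{Var}X_1\ge2$. Then $h=\mathcal H_{2H}/\ell$.
- In case (I) with $\gamma>3/2$, let $v_2=\int_0^1w'^2m'(w)\,du$ and $\omega=v_2-(\gamma-1)b$. Then $h=\sqrt{\omega/(2\pi N)}$.
- In case (II), let the $Y_i$ be independent with distributions $F_{\kappa g_i/g_\infty}$. Then $h=P\{\mathcal E+W_r^*\le0\text{ for all }r\ge1\}$, where
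$$W_r^*=\frac{\kappa}{g_\infty}\sum_{i\ge0}(g_{i-r}-g_i)Y_i. \tag{2.5}$$
- In case (III), $h=1-p$.

The proof shows that the series (2.5) converges and that $h$ is positive. Finally, let $V$ be an asymptotic inverse of $n\mapsto\sum_{i<n}g_i$.

**Theorem 2.1.** *Under the assumptions on $g$ and $F$, in each of the cases (I), (II) and (III),*
$$P\{M>t\}\sim h\,\rho\,e^{-I(t)}\qquad\text{and}\qquad\sum_{n\ge1}P\{S_n>t\}\sim\rho\,e^{-I(t)} .$$
*Moreover, $I(t)=\lambda t-K_N(\lambda)+o(1)$. Outside case (IIIb),*
$$\rho\to(\gamma ab)^{-1/2},\qquad N\sim\Bigl(\frac{\kappa}{\gamma a}\Bigr)^{1/\gamma}V(t),\qquad I(t)\sim\kappa^{1/\gamma}(\gamma a)^{1-1/\gamma}\,V(t).$$

Taking logarithms gives the conclusion of Theorem 2.1 of Barbe and McCormick (2008), with their variational constant in closed form. The closed form comes from (2.3): in the most likely ruin scenario, the first innovation is tilted by Cramér's exponent $\kappa$, whatever $\gamma$ is.

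Case (IIIb) is the regime of their Theorem 2.2. It also includes the range $\gamma\le1/2$ and the critical case $\beta(1-\gamma)=1$, which they left out. We allow bounded innovations. When $g_\infty>0$, we also allow exponential tails and finitely many negative coefficients.

Some of our hypotheses are stronger than theirs. Condition (2.1) is a differentiated form of regular variation, which FARIMA processes satisfy; we use it because $h$ depends on the increments of $(g_n)$. We also require a small exponential moment of the lower tail, a nonlattice distribution when $\gamma=1$, and, in case (IIIb), regular variation of $m'$ rather than of $\psi$. No density is needed, and lattice distributions are allowed whenever $\gamma\ne1$.

Case (III) excludes exponential tails. For those, ruin is caused by a single innovation. Write $\overline F=1-F$.

**Theorem 2.2.** *Let the assumption on $g$ hold with $g_\infty=0$. Suppose that the coefficients are nonnegative and reach their maximum $g_*$ at a single index $i_*$. Suppose that $-\infty<\mu<0$ and that, for some $\zeta>0$ and every $y$, $\overline F(x+y)/\overline F(x)\to e^{-\zeta y}$ as $x\to\infty$. Then*
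$$P\{M>t\}\sim\overline F(t/g_*)\sum_{n>i_*}\ \prod_{0\le i<n,\ i\ne i_*}\varphi(\zeta g_i/g_*),$$
*and the series converges.*

These theorems do not cover every light tail when $\gamma<1$; Poisson innovations, for instance, are left out. However, Theorem 2.1 cannot hold in this range under the assumption on $F$ alone, even on the logarithmic scale.

**Proposition 2.3.** *Let the assumption on $g$ hold with $\gamma<1$ and nonnegative coefficients. There is a distribution satisfying the assumption on $F$, with $\varphi$ finite everywhere, such that*
$$\limsup_{t\to\infty}\frac{-\log P\{M>t\}}{I(t)}\ge2 .$$

## 3. How long does a bankruptcy last?

By Theorem 2.1, the expected time spent above $t$, given that $M>t$, is equivalent to $1/h$. The four forms of $h$ thus describe four kinds of ruin.

When $\gamma<1$ and $p=0$, the process exceeds $t$ at a single instant. In case (II) it does so for a bounded time, as a random walk does. When $1<\gamma<3/2$, it looks near its maximum like a fractional Brownian motion with drift. When $\gamma>3/2$, it looks like a parabola, and $h$ is the constant of Rice's formula.

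To be explicit, let $g(x)=(1-x)^{-\gamma}\Theta(x)/\Phi(x)$. Here $\Theta$ and $\Phi$ are real polynomials, $\Phi$ has no zero in the closed unit disk, $\Theta(0)\ne0$ and $\Theta(1)/\Phi(1)>0$. The classical expansion
$$g_n=c_0n^{\gamma-1}\bigl(1+c_1/n+O(n^{-2})\bigr),\qquad c_0=\frac{\Theta(1)}{\Phi(1)\Gamma(\gamma)}, \tag{3.1}$$
shows that the assumption on $g$ holds. For $1\le\gamma<3/2$, set
$$C_\gamma=\int_0^\infty\bigl(u^{\gamma-1}-(u-1)^{\gamma-1}\mathbf 1\{u>1\}\bigr)^2du .$$

**Corollary 3.1.** *Consider this FARIMA process under the assumption on $F$. If $\gamma>1$ and $n_t=\bigl(\kappa t/(ac_0)\bigr)^{1/\gamma}$, then*
$$P\{M>t\}\sim\frac{e^{-\gamma an_t}}{\sqrt{\gamma ab}}\times
\begin{cases}
\mathcal H_{2\gamma-1}\bigl(\tfrac12\kappa^2C_\gamma\mathrm{Var}X_1\bigr)^{1/(2\gamma-1)}\,n_t^{-(2\gamma-2)/(2\gamma-1)}&\text{if }\gamma<3/2,\\[4pt]
\dfrac\kappa4\sqrt{\dfrac{\mathrm{Var}X_1\,\log n_t}{\pi n_t}}&\text{if }\gamma=3/2,\\[8pt]
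\sqrt{\omega/(2\pi n_t)}&\text{if }\gamma>3/2 .
\end{cases}$$
*If $\gamma=1$ and (II) holds, then*
$$P\{M>t\}\sim\frac hb\prod_{i\ge0}\varphi(\kappa g_i/g_\infty)\ e^{-\kappa t/g_\infty}.$$

For $g(x)=(1-x)^{-1}$ this is Cramér's theorem. For the integrated random walk, $g(x)=(1-x)^{-2}$, we have $\omega=-\kappa\mu$ and $a=-\int_0^1\psi(\kappa u)\,du$, so that
$$P\{M>t\}\sim\Bigl(\frac{-\mu}{4\pi a\,m(\kappa)}\Bigr)^{1/2}\Bigl(\frac a{\kappa t}\Bigr)^{1/4}e^{-2\sqrt{a\kappa t}} .$$

As an example with $\gamma<1$, take Gaussian innovations of variance $1$ and nonnegative coefficients. Then (IIIa) holds for $\gamma>1/2$ and (IIIb) for $\gamma\le1/2$. For $1/2<\gamma<1$, Theorem 2.1 reads
$$P\{M>t\}\sim\frac{\sqrt{2\gamma-1}}{2\mu^2}\exp\Bigl(-\min_{n\ge1}\frac{(t-\mu\sum_{i<n}g_i)^2}{2\sum_{i<n}g_i^2}\Bigr).$$

## 4. Generalities.

A *linear form* is a random variable $T=\sum_jy_jX_j+y_0$ with finitely many nonzero coefficients. If $Ee^T$ is finite, $P_T$ denotes the probability with density $e^T/Ee^T$. Under $P_T$, the $X_j$ are independent with distributions $F_{y_j}$. Let $\mathcal D$ be the interior of the set where $\varphi$ is finite.

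**Lemma 4.1.** *Let $T$ and $T'$ be linear forms with $Ee^{T+T'}<\infty$, and let $Q=\sup_xP_{T+T'}\{x<T\le x+1\}$. Then*
$$E(e^{T'};T>x)\le2Q\,e^{-x}Ee^{T+T'} .$$
*Moreover, $Q\le C/\sqrt n$ if, for $n$ indices, the coefficient of $T$ lies in a fixed compact subset of $(0,\infty)$ and that of $T+T'$ lies in a fixed compact subset of $\mathcal D$.*

**Proof.** The left hand side is $Ee^{T+T'}\,E_{T+T'}(e^{-T};T>x)$, and the second factor is at most $Q\sum_{j\ge0}e^{-x-j}$. To bound $Q$, condition on the other variables and apply the Berry–Esseen inequality to the $n$ specified terms. ∎

**Lemma 4.2.** *Let $(U_t,W_t)$ be random vectors in $\mathbb R\times\mathbb R^R$, and let $\sigma_t\to\infty$. Assume that $(U_t/\sigma_t,W_t)$ converges in distribution to $(G,W^*+G\mathbf e)$, where $G$ is Gaussian with density $f_G$, the vector $W^*$ is independent of $G$, and $\mathbf e$ is deterministic. Assume also that, for every $\boldsymbol\zeta\in\mathbb R^R$ and $L>0$, the functions*
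$$y\mapsto E\exp(\mathrm iyU_t/\sigma_t+\mathrm i\boldsymbol\zeta\cdot W_t)\,\mathbf 1\{|y|\le L\sigma_t\}$$
*are ultimately dominated by an integrable function. Then, for every $x$,*
$$\sigma_tE\bigl(e^{-U_t};\,U_t>x,\ U_t+W_{t,r}\le x\text{ for }r\le R\bigr)\to f_G(0)\,e^{-x}P\{\mathcal E+W^*_r\le0\text{ for }r\le R\}.$$

**Proof.** Let $f(u)=u^{-2}\sin^2u+(u-1)^{-2}\sin^2(u-1)$. Then $f(u)\ge c/(1+u^2)$, and $f(u)=\int e^{\mathrm iyu}\hat f(y)\,dy$ with $\hat f$ continuous and compactly supported. The finite measure $B\mapsto\sigma_tE\bigl(f(U_t);(U_t,W_t)\in B\bigr)$ has Fourier transform at $(s,\boldsymbol\zeta)$ equal to
$$\int\hat f(y/\sigma_t-s)\,Ee^{\mathrm iyU_t/\sigma_t+\mathrm i\boldsymbol\zeta\cdot W_t}\,dy .$$
By dominated convergence, this tends to $2\pi\hat f(-s)f_G(0)Ee^{\mathrm i\boldsymbol\zeta\cdot W^*}$. By Lévy's theorem, the measure converges weakly to the product of $f_G(0)f(u)\,du$ and the law of $W^*$. Now integrate the function $e^{-u}\mathbf 1\{u>x,\ u+w_r\le x\text{ for }r\le R\}/f(u)$, which is bounded and almost everywhere continuous for the limit. ∎

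## 5. Proof of the results of section 2.

Until the end of subsection 5.5, the hypotheses of Theorem 2.1 hold and $t$ is large.

### 5.1. Preliminary.

Assumption (2.1) implies that, as $\min(i,j)\to\infty$,
$$\log(g_j/g_i)=\bigl(\gamma-1+o(1)\bigr)\log(j/i). \tag{5.1.1}$$
In particular, $\sum_{i<n}g_i\sim ng_n/\gamma$, and $|g_i-g_{i-k}|\le Ckg_i/i$ for large $i\ge2k$. We fix $i_1\ge1$ such that $(g_i)_{i\ge i_1}$ is positive, is monotone in cases (I) and (III), and is within a factor $4/3$ of $g_\infty$ in case (II).

In cases (I) and (II), there are $\delta_0>0$ and a compact interval $D\subset\mathcal D$ with the following property. For $n$ large, $i\le n$ and $0\le y\le\kappa+\delta_0$, the point $yg_i/g_n$ lies in $D$, at distance at least $\delta_0$ from its endpoints. On $D$ we have $m'\asymp1$. In case (III), take $\delta_0=1$.

**Lemma 5.1.1.** *Exclude case (IIIb). Let $f(z)$ be $\psi(z)$, $zm(z)$ or $z^2m'(z)$. Then, locally uniformly in $y\in(0,\kappa+\delta_0)$,*
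$$\lim_{n\to\infty}n^{-1}\sum_{0\le i<n}f(yg_i/g_n)=\int_0^1f(yu^{\gamma-1})\,du .$$

**Proof.** In cases (I) and (II), use (5.1.1) and bounded convergence. In case (IIIa) we may take $\beta>1$, so that $|f(z)|\le C(1+z^\beta)$ on $[0,\infty)$. Choose $\delta>0$ with $\beta(1-\gamma+\delta)<1$. The bound $g_i/g_n\le C((i+1)/n)^{\gamma-1-\delta}$ then gives dominated convergence. ∎

Define
$$I_*=\lambda t-K_N(\lambda),\qquad q=b^2N/\sigma^2+(1-\gamma)b,$$
so that $\rho=\sqrt N/(\sigma\sqrt q)$.

**Lemma 5.1.2.** *Saddle points exist. For any of them, $cN\le\sigma^2\le N^C$ and $q\asymp1$. If $x\to0$ and $n/N\to1$, then*
$$\lambda^2K_n''\bigl((1+x)\lambda\bigr)\sim\sigma^2. \tag{5.1.2}$$
*Outside case (IIIb), $\sigma^2\sim vN$, $\ q\to\gamma ab/v$, $\ \lambda t\sim aN$ and $I_*\sim\gamma aN$.*

**Proof.** Let $\tilde g$ interpolate $(g_n)$ linearly. For large $x$, set $f(x)=K'_{\lfloor x\rfloor}(\kappa/\tilde g(x))$. This function is right continuous, and its only discontinuities are jumps $g_{n-1}m(\kappa g_{n-1}/g_n)=O(g_n)$ at the integers $n$. It tends to infinity. Indeed, this follows from Lemma 5.1.1 outside case (IIIb), and from $f(x)\ge m(\kappa)\sum_{i_1\le i<\lfloor x\rfloor}g_i-C$ in that case. If $x$ is the first point where $f\ge t$, then $(\lfloor x\rfloor,\kappa/\tilde g(x))$ is a saddle point.

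Outside case (IIIb), the other assertions follow from Lemma 5.1.1 and (2.2).

In case (IIIb), we have $\gamma<1$ and $\beta>1$. The function $\nu(z)=z^2m'(z)$ is positive, continuous and regularly varying of index $\beta$. Hence it is bounded away from $0$ on $[\kappa/2,\infty)$, and $\nu((1+x)z)/\nu(z)\to1$ as $x\to0$, uniformly on that half-line. Now $\sigma^2=\sum_{i<N}\nu(z_i)$, and each nonzero $z_i$ with $i<N$ lies in $[\kappa/2,N^C]$. The indices between $n$ and $N$ contribute $O(|n-N|)$. The assertions follow. ∎

Outside case (IIIb), this lemma gives $\rho\to(\gamma ab)^{-1/2}$ and $t\sim(\gamma a/\kappa)\sum_{i<N}g_i$. The last display of Theorem 2.1 will therefore follow from $I(t)=I_*+o(1)$.

### 5.2. Locating the time of ruin.

By (2.3) and (5.1.1), as $j/N\to0$,
$$z_{N+j}=\kappa+\kappa\bigl(\gamma-1+o(1)\bigr)j/N+O(1/N).$$
Moreover, $\psi(\kappa(1+y))=by+O(y^2)$. Hence, for $|x|$ and $|j|/N$ small,
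$$\psi\bigl((1+x)z_{N+j}\bigr)=O\bigl(|x|+(1+|j|)/N\bigr). \tag{5.2.1}$$
Expand $K_N$ by Taylor's formula, using (2.3) and (5.1.2). Then add or remove the terms with index between $N$ and $N+j$. As $t\to\infty$, $x\to0$ and $j/N\to0$, this yields
$$(1+x)\lambda t-K_{N+j}\bigl((1+x)\lambda\bigr)=I_*-\frac{\sigma^2x^2}2-bjx+\frac{(1-\gamma)bj^2}{2N}+o\Bigl(1+\sigma^2x^2+\frac{j^2}N\Bigr). \tag{5.2.2}$$
Set $\lambda_n=\lambda$ if $\gamma<1$, and $\lambda_n=\lambda\bigl(1-b(n-N)/\sigma^2\bigr)$ if $\gamma\ge1$.

**Lemma 5.2.1.** *We have $I(t)=I_*+o(1)$. For every small enough $\epsilon>0$,*
$$Ee^{\lambda_n(S_n-t)}\le Ce^{-I_*-c(n-N)^2/N}\qquad\text{if }|n-N|\le2\epsilon N, \tag{5.2.3}$$
$$\sum_{|n-N|>\epsilon N}P\{S_n>t\}\le e^{-I_*-cN}. \tag{5.2.4}$$

**Proof.** With $n=N+j$ and $(1+x)\lambda=\lambda_n$, the main term of (5.2.2) is $I_*+(1-\gamma)bj^2/(2N)$ if $\gamma<1$, and $I_*+qj^2/(2N)$ if $\gamma\ge1$. This gives (5.2.3). It also shows that $I_n\ge I_*-o(1)$ uniformly in $|j|\le2\epsilon N$, and that $I_{n_\pm}\ge I_*+cN$ for $n_\pm=N\pm\lfloor\epsilon N\rfloor$.

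For $j=0$, the left hand side of (5.2.2) is concave in $x$, and is smaller at $x=\pm1/\sigma$ than at $0$. Its maximum is thus reached in between, and $I_N=I_*+o(1)$.

Since $P\{S_n>t\}\le e^{-I_n}$, it remains to bound $I_n$ from below outside $[n_-,n_+]$.

Suppose first that $\gamma<1$, and use $I_n\ge I_*+K_N(\lambda)-K_n(\lambda)$. By (5.2.2), $K_N(\lambda)-K_{n_\pm}(\lambda)\ge cN$. For $i_1\le i<n_-$ we have $z_i>\kappa$, so $\psi(z_i)>0$. Since $\psi$ is bounded below, $I_n\ge I_*+cN$ for $n\le n_-$. For $i\ge n_+$ we have $z_i\le\kappa-c$, so $\psi(z_i)\le-cz_i$ by convexity. Hence, for $n\ge n_+$,
$$I_n\ge I_*+cN+c(n-n_+)n^{\gamma/2-1}.$$

Suppose now that $\gamma\ge1$. By Lemma 5.1.1, $K_n'(y/g_n)/(ng_n)$ tends to $\int_0^1u^{\gamma-1}m(yu^{\gamma-1})\,du$. This integral is continuous in $y$, is negative for small $y$, and equals $a/\kappa$ at $\kappa$. Recall also that $t\sim Ng_Na/\kappa$. There is thus $\delta>0$ such that, for all $n\ge n_+$,
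$$K_n'(\delta/g_n)<t<K_n'\bigl((\kappa-\delta)/g_n\bigr).$$
The maximizer $\lambda'$ defining $I_n$ then has $\lambda'g_n\in[\delta,\kappa-\delta]$. Therefore $I_{n+1}\ge I_n-\psi(\lambda'g_n)\ge I_n+c$.

Similarly, there is a fixed $n_0$ such that $K'_{n+1}(\kappa/g_n)<t$ for $n_0\le n<n_-$. The supremum defining $I_{n+1}$ may then be restricted to $[\kappa/g_n,\infty)$, where $K_{n+1}\ge K_n$. Thus $I_{n+1}\le I_n$. Finally, $I_n\ge I_{n_0}-C$ for $n<n_0$, because $\psi$ is bounded below.

In both cases, summing over $n$ gives (5.2.4). ∎

We fix such an $\epsilon$, small enough that also $\lambda_n/\lambda\in[1/2,2]$ and $\lambda_ng_n\le\kappa+\delta_0$ for $|n-N|\le2\epsilon N$. Set
$$U_n=\lambda(S_n-t),\qquad P_n=P_{U_n},\qquad Y_i=X_{n-i}.$$
Under $P_n$, the $Y_i$, $0\le i<n$, are independent with distributions $F_{z_i}$.

**Lemma 5.2.2.** *Let $|n-N|\le2\epsilon N$. Let $T$ be a linear form whose coefficients on $Y_i$, for $N/4\le i<N/2$, are uniformly $O(N^{-1/2})$; in case (IIIb), let $T=0$. For every $L$ there are $c,C,\delta>0$ such that*
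$$|E_n\exp(\mathrm iyU_n/\sigma+\mathrm iT)|\le C\exp(-c|y|^\delta),\qquad|y|\le L\sigma .$$

**Proof.** Let $\chi_z$ be the characteristic function of $F_z$, and let $s=y/\sigma$. The left hand side is at most
$$\Pi=\prod_{N/4\le i<N/2}\bigl|\chi_{z_i}\bigl(sz_i+O(N^{-1/2})\bigr)\bigr| .$$
If $s\to s'\ne0$, the sum over these $i$ of one minus the corresponding factor, divided by $N$, tends to
$$\int_{1/4}^{1/2}\bigl(1-|\chi_{w(u)}(s'w(u))|\bigr)\,du .$$
The set where $|\chi_z|=1$ does not depend on $z$. It is discrete, and it is $\{0\}$ if $F$ is nonlattice. Since $w$ is strictly monotone unless $\gamma=1$, the integral is positive. By compactness, $\Pi\le e^{-cN}$ for $s_0\le|s|\le L$, whatever $s_0>0$ is. This suffices in that range, since $\sigma\le N^C$.

Now let $|s|\le s_0$, with $s_0$ small. Outside case (IIIb), each factor of $\Pi$ is at most $e^{-cs^2}$ once $|y|$ exceeds a constant. Since $\sigma^2\asymp N$, we get $\Pi\le Ce^{-cy^2}$.

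Consider case (IIIb). The standardized version of $F_z$ has moment generating function $\exp\bigl(m'(\tilde z)/(2m'(z))\bigr)$ at $\pm1$, with $|\tilde z/z-1|\le\nu(z)^{-1/2}$. Its third absolute moment is therefore bounded over $z\ge\kappa/2$. Writing $\nu_i=\nu(z_i)$, there is thus $\epsilon_0>0$ such that, for $i_1\le i<N/2$,
$$|\chi_{z_i}(sz_i)|\le e^{-s^2\nu_i/4}\qquad\text{whenever }s^2\nu_i\le\epsilon_0 .$$
By regular variation, $\nu_i\asymp\nu_j$ for $i_1\le i\le j\le2i\le2N$. Moreover, $\sigma^2\le C\sum_{i_1\le i<N/2}\nu_i$.

Let $j\ge i_1$ be the least index such that $s^2\nu_i\le\epsilon_0$ for all $j\le i<N/2$. If $s_0$ is small, then $j\le N/8$. Put $\Sigma=s^2\sum_{j\le i<N/2}\nu_i$. The characteristic function is at most $e^{-\Sigma/4}$ in modulus.

If $j=i_1$, then $\Sigma\ge cy^2$. Otherwise $s^2\nu_{j-1}>\epsilon_0$, and the indices in $[j,2j]$ give $\Sigma\ge cj$. Since $\nu_i\le Cj^C\nu_j$ for $i_1\le i<j$, we obtain
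$$y^2\le C(j^{C+1}+\Sigma)\le C(1+\Sigma)^{C+1}.$$
This proves the bound. ∎

We deduce that, for $|n-N|\le2\epsilon N$,
$$P\{U_n>-1\}\le C\sigma^{-1}e^{-I_*-c(n-N)^2/N}. \tag{5.2.5}$$
Indeed, apply Lemma 4.1 with $T=\lambda_n(S_n-t)$ and $T'=0$, and use (5.2.3). Outside case (IIIb), the indices $N/4\le i<N/2$ give $Q\le C/\sqrt N\le C/\sigma$. In case (IIIb), $Q\le C/\sigma$ follows from Lemma 5.2.2 and Esseen's inequality $Q\le C\int_{-1}^1|E_ne^{\mathrm isU_n}|\,ds$ (Petrov, 1995).

### 5.3. The process near an exceedance.

The time scale $\ell$ was defined in case (I) with $\gamma\le3/2$. Set $\ell=\sqrt N$ if $\gamma>3/2$, and $\ell=1$ in cases (II) and (III).

**Lemma 5.3.1.** *Consider case (I).*

*(i) Uniformly in $N/2\le n\le2N$ and $1\le k\le N^{3/4}$, we have $d_n(k)^2\ge ck^2/N$. Moreover, $d_n(k)^2\le C\sqrt{k/\ell}$ if $k\le\ell$, and $d_n(k)^2\ge c\sqrt{k/\ell}$ if $k\ge\ell$.*

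*(ii) Let $\gamma\le3/2$. Then $\ell\to\infty$ and $\ell=o(\sqrt N)$. If $n\sim N$ and $k\sim u\ell$ with $u>0$, then*
$$d_n(k)^2\,\mathrm{Var}X_1\to2u^{2H}\qquad\text{and}\qquad\max_{i<n}|z_i-z_{i-k}|\to0 .$$
*For every $\delta>0$, the indices with $|z_i|>\delta$ contribute $o(1)$ to $d_n(k)^2$.*

**Proof.** As $k\to\infty$ and $n/k\to\infty$,
$$\sum_{i<n}(g_i-g_{i-k})^2\sim\Gamma_n(k):=
\begin{cases}C_\gamma\,k\max_{i\le k}g_i^2&\text{if }\gamma<3/2,\\[2pt](\gamma-1)^2k^2\sum_{k\le i<n}(g_i/i)^2&\text{if }\gamma\ge3/2.\end{cases} \tag{5.3.1}$$
To see this, split the sum at $i=Lk$, with $L$ large. The first part is equivalent to $kg_k^2$ times the integral defining $C_\gamma$, restricted to $(0,L)$. In the second part,
$$g_i-g_{i-k}=\bigl(\gamma-1+O(1/L)+o(1)\bigr)kg_i/i .$$
By Karamata's theorem, the second part is $O(L^{2\gamma-3}kg_k^2)$ if $\gamma<3/2$, and it dominates the first if $\gamma\ge3/2$. For fixed $k$, the two sides of (5.3.1) are of the same order as $n\to\infty$, because $g_0\ne0$.

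In the range of (i), $\Gamma_n(k)\asymp\Gamma_N(k)$, with equivalence if $n\sim N$. As $k\to\infty$ in this range,
$$\Gamma_N(\lfloor uk\rfloor)/\Gamma_N(k)\to u^{\min(2\gamma-1,2)}$$
locally uniformly in $u>0$. The exponent is at least $1$. Iterating with $u=2$ gives $\Gamma_N(k')/\Gamma_N(k)\ge c\sqrt{k'/k}$ for $k\le k'\le N^{3/4}$.

Next, $N\Gamma_N(k)/(kg_N)^2$ tends uniformly to a positive constant if $\gamma>3/2$, and to infinity if $\gamma\le3/2$. In the latter case, $\Gamma_N(k)=o(g_N^2)$ for fixed $k$. Since $\lambda\sim\kappa/g_N$, it follows that $\ell\to\infty$ and $\ell=o(\sqrt N)$ when $\gamma\le3/2$, and then $d_N(\ell)^2\,\mathrm{Var}X_1\to2$ by minimality of $\ell$. When $\gamma>3/2$, $d_N(\lfloor\ell\rfloor)\asymp1$. This proves (i) and the limit of $d_n(k)^2$ in (ii).

Finally, let $\gamma\le3/2$. Since $\ell z_\ell^2\le Cd_N(\ell)^2=O(1)$, we have $\max_{i\le L\ell}|z_i|\to0$ for every $L$. For $i>L\ell$ with $L$ large, $|z_i-z_{i-k}|\le Cu/L$. So the maximum in (ii) tends to $0$. If $\gamma<3/2$, the indices with $|z_i|>\delta$ ultimately exceed $L\ell$, and contribute $O(L^{2\gamma-3})$ with $L$ arbitrary. If $\gamma=3/2$, they exceed $cN$, and contribute $O(k^2/N)=o(1)$. ∎

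We now choose a mesh $k$. In case (I), fix $\eta\in(0,1)$ and take $k=\lceil\eta\ell\rceil$. In the other cases, take $\eta=k=1$. For real $s$ and integers $r\ge1$, define $W_r^*$ as follows.

- In case (I) with $\gamma\le3/2$, $\ W_r^*=\sqrt2B_H(r\eta)-(r\eta)^{2H}$.
- In case (I) with $\gamma>3/2$, $\ W_r^*=-r\eta\xi_s-\omega r^2\eta^2/2$. Here $\xi_s$ is Gaussian with mean $-q_\infty s$ and variance $v_2-b^2/v$, and $q_\infty=\gamma ab/v$.
- In case (II), $W_r^*$ is given by (2.5).
- In case (III) with $p>0$, $\ W_r^*=r\log p$.

Put $p_R(s)=P\{\mathcal E+W_r^*\le0\text{ for }1\le r\le R\}$, so that $p_0=1$. In case (III) with $p=0$, which includes (IIIb), we only use $R=0$.

**Lemma 5.3.2.** *Fix $x$, $R$ and $A$. Uniformly in $n=N+s\sqrt N$ with $|s|\le A$,*
$$P\{U_n>x,\ U_{n-rk}\le x\text{ for }1\le r\le R\}=\frac{e^{-I_*-x}}{\sigma\sqrt{2\pi}}\bigl(e^{-qs^2/2}p_R(s)+o(1)\bigr).$$

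**Proof.** Since $p_R$ is continuous, we may argue along sequences on which $s$ and $N/\sigma^2$ converge. Put
$$W_j=U_{n-j}-U_n=\sum_{0\le i<n}(z_{i-j}-z_i)Y_i .$$
The probability equals
$$Ee^{U_n}\cdot E_n\bigl(e^{-U_n};\,U_n>x,\ U_n+W_{rk}\le x\text{ for }r\le R\bigr).$$
By (5.2.2), $Ee^{U_n}\sim\exp\bigl(-I_*-(1-\gamma)bs^2/2\bigr)$.

We apply Lemma 4.2 to the second factor. Lemma 5.2.2 provides the domination. By (2.3), $E_nU_n=bs\sqrt N+o(\sqrt N)$. By (5.1.2), $\log E_n\exp\bigl(y(U_n-E_nU_n)/\sigma\bigr)\to y^2/2$ for every $y$. So $U_n/\sigma$ converges to a Gaussian variable $G$ with
$$f_G(0)=(2\pi)^{-1/2}\exp\bigl(-\lim b^2s^2N/(2\sigma^2)\bigr).$$
The two exponents add up to $-qs^2/2$. It remains to identify the joint limit with $(W_{rk})_{r\le R}$. Taylor's formula gives
$$E_nW_j=K_{n-j}(\lambda)-K_n(\lambda)-\frac12\sum_{0\le i<n}(z_{i-j}-z_i)^2m'(\tilde z_i), \tag{5.3.2}$$
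with $\tilde z_i$ between $z_i$ and $z_{i-j}$.

*Case (I), $\gamma\le3/2$.* Let $j\sim u\ell$ and $j'\sim u'\ell$ with $0<u<u'$. By Lemma 5.3.1.ii, we may replace $m'(z_i)$ and $m'(\tilde z_i)$ by $m'(0)=\mathrm{Var}X_1$, both in (5.3.2) and in the variances of $W_j$ and $W_{j'}-W_j$. The squared coefficients of $W_{j'}-W_j$ add up to $d_{n-j}(j'-j)^2$. Hence these variances tend to $2u^{2H}$ and $2(u'-u)^{2H}$. By (5.2.1), $K_{n-j}(\lambda)-K_n(\lambda)=O(\ell/\sqrt N)\to0$, so $E_nW_j\to-u^{2H}$.

Split the covariance of $U_n/\sigma$ and $W_j$ according to whether $|z_i|\le\delta$. The Cauchy–Schwarz inequality bounds it by $C\delta+o(1)$, so it tends to $0$. All the coefficients tend to $0$ uniformly, and the third moments of the $Y_i$ are bounded. Lyapunov's theorem gives the stated limit, independent of $G$.

*Case (I), $\gamma>3/2$.* Let $j\sim u\sqrt N$. Uniformly in $\delta N\le i<n$,
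$$z_{i-j}-z_i=-uN^{-1/2}\bigl(w'(i/N)+o(1)\bigr).$$
By (5.3.1), the indices $i<\delta N$ contribute $O(\delta^{2\gamma-3})$ to $d_n(j)^2$. Thus (5.2.2) and (5.3.2) give
$$E_nW_j\to\tfrac12(\gamma-1)b\bigl((s-u)^2-s^2\bigr)-\tfrac12v_2u^2=-u(\gamma-1)bs-\omega u^2/2 .$$
Note that $\int_0^1ww'm'(w)\,du=\int_0^\kappa zm'(z)\,dz=b$. By Lyapunov's theorem, $U_n/\sqrt N$ and the $W_j$ converge jointly to $G'$ and $-u\xi-\omega u^2/2$. Here $(G',\xi)$ is Gaussian with means $bs$ and $(\gamma-1)bs$, variances $v$ and $v_2$, and covariance $b$. The variable $\xi-(b/v)G'$ is independent of $G'$, and is distributed as $\xi_s$ by (2.2).

*Case (II).* For fixed $i_0$, the terms of $W_r$ with $i<i_0$ converge jointly to those of (2.5), and these $Y_i$ contribute $o(\sigma)$ to $U_n$. Since $z_{i-r}-z_i=O(1/i)$, the remaining part of $W_r$ has variance $O(1/i_0)$. As in (5.3.2), its mean is
$$\sum_{i_0-r\le i<i_0}\psi(z_i)-\sum_{n-r\le i<n}\psi(z_i)+O(1/i_0).$$
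This is small for large $i_0$ and $t$, because $\psi(\kappa)=0$. The same estimates show that the series (2.5) converges almost surely. The stated limit follows, independent of $G$.

*Case (III), $p>0$.* Let $x_+$ be the right endpoint of the support. As $z\to\infty$, $\psi(z)=zx_++\log p+o(1)$. Moreover,
$$z^2m'(z)\le p^{-1}E\bigl(z^2(x_+-X_1)^2e^{-z(x_+-X_1)}\bigr)\le C .$$
For $0<\vartheta<1$,
$$\log E_ne^{\vartheta W_r}=\vartheta\bigl(K_{n-r}(\lambda)-K_n(\lambda)\bigr)-\sum_{0\le i<n}\Bigl((1-\vartheta)\psi(z_i)+\vartheta\psi(z_{i-r})-\psi\bigl((1-\vartheta)z_i+\vartheta z_{i-r}\bigr)\Bigr).$$
The first term tends to $0$. The $i$-th summand tends to $-\vartheta\log p$ if $i<r$ and to $0$ if $i\ge r$, and it is $O(i^{-2})$ uniformly in $t$. So $E_ne^{\vartheta W_r}\to p^{r\vartheta}$. Taking $\vartheta=1/4$ and $\vartheta=1/2$ shows that the variance of $e^{W_r/4}$ tends to $0$. Hence $W_r\to r\log p$ in probability. ∎

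### 5.4. Two error bounds.

The first bound shows that distant exceedances rarely occur together.

**Lemma 5.4.1.** *Fix $A$. If $j\ge1$ and both $n$ and $n-j$ are within $A\sqrt N$ of $N$, then*
$$P\{U_n>-1,\ U_{n-j}>-1\}\le C_A\,\sigma^{-1}e^{-I_*}\exp\bigl(-c\sqrt{j/\ell}\bigr).$$
*In case (III) with $p=0$, the constant $C_A$ may be replaced by a function of $t$ which tends to $0$.*

**Proof.** Apply Lemma 4.1 with $T=(U_n+U_{n-j})/2$ and $T'=0$. By (5.2.2), the probability is at most
$$CN^{-1/2}\bigl(Ee^{U_n}Ee^{U_{n-j}}\bigr)^{1/2}e^{-\Delta}\le C_AN^{-1/2}e^{-I_*-\Delta},$$
where
$$\Delta=\sum_{0\le i<n}\Bigl(\frac{\psi(z_i)+\psi(z_{i-j})}2-\psi\Bigl(\frac{z_i+z_{i-j}}2\Bigr)\Bigr).$$
All the summands are nonnegative. In case (I), $\Delta\ge cd_n(j)^2$, and Lemma 5.3.1.i gives the result.

In the other cases, keep only the indices $i<j$. The function $J(z)=\psi(z)/2-\psi(z/2)$ is increasing on $[0,\infty)$, and $z_i\ge\kappa/2$ for $i_1\le i<j$. So $\Delta\ge J(z_0)+c(j-i_1)$. Outside case (IIIb), this gives the first assertion.

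In case (III), $z_0\to\infty$. For $y$ below the right endpoint of the support, the Cauchy–Schwarz inequality gives
$$e^{-J(z)}=\frac{\varphi(z/2)}{\sqrt{\varphi(z)}}\le\frac{e^{zy/2}}{\sqrt{\varphi(z)}}+\overline F(y)^{1/2},$$
and the first term on the right tends to $0$ as $z\to\infty$. Hence $J(z_0)\to\infty$ if $p=0$.

In case (IIIb), $J(z)\ge cz^2\min_{[z/2,z]}m'\ge z$ for large $z$, and $z_0\ge N^c$. Therefore $e^{-J(z_0)}\sigma/\sqrt N\to0$. ∎

Define the grid $\mathcal G=\{n\in N+k\mathbb Z:|n-N|\le2\epsilon N\}$ and the normalization
$$\pi_t=\rho\,e^{-I_*}/\ell\asymp\sqrt N\,e^{-I_*}/(\sigma\ell).$$
The second bound shows that little happens between grid points.

**Lemma 5.4.2.** *In case (I), for every $\delta\in(0,1)$,*
$$\lim_{\eta\to0}\limsup_{t\to\infty}\pi_t^{-1}P\Bigl\{\max_{|n-N|\le\epsilon N}U_n>0,\ \max_{n\in\mathcal G}U_n\le-\delta\Bigr\}=0 .$$

**Proof.** Let $r$ range over the powers of $2$ less than $k$. Put $\delta_r=c\delta(r/k)^{1/8}$, with $c$ such that $\sum_r\delta_r\le\delta$.

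Join each time to the grid point on its left by following the binary expansion of their distance, largest steps first. Each cell of the grid then contains at most $k/r$ steps $(n-r,n)$ of length $r$. On the event in the lemma, the increments of $U$ along some such path add up to more than $\delta$. Consider the last step of that path whose increment exceeds $\delta_r$. It satisfies
$$U_n>-1,\qquad U_n-U_{n-r}>\delta_r. \tag{5.4.1}$$

To bound the probability of (5.4.1), write $j=n-N$ and $d=d_n(r)$. Apply Lemma 4.1 with
$$T=\lambda_n(S_n-t),\qquad T'=\frac{\delta_0}{2d}\,\lambda_n(S_n-S_{n-r}).$$
The vector of coefficients of $T'$ has Euclidean norm at most $\delta_0$. So the coefficients of $T+T'$ lie in $D$, and $\log E_Te^{T'}\le E_TT'+C$. As in (5.3.2), and by (5.2.1),
$$E_T\,\lambda_n(S_n-S_{n-r})=K_n(\lambda_n)-K_{n-r}(\lambda_n)+O(d^2)=O\bigl(r(|j|+r)/N+d^2\bigr).$$
We have $r\le\ell\le\sqrt N$, and Lemma 5.3.1.i gives $cr/\sqrt N\le d\le C$. Hence $E_TT'\le C(1+|j|/\sqrt N)$.

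On the event (5.4.1), $T>-2$ and $T'>c\delta_r/d$. By (5.2.3), this event thus has probability at most
$$C\sigma^{-1}\exp\bigl(-I_*-cj^2/N-c\delta_r/d\bigr),$$
the term $C|j|/\sqrt N$ being absorbed in the quadratic one. By Lemma 5.3.1.i again, $d\le C(\eta r/k)^{1/4}$. Summing over the steps and the cells bounds the probability in the lemma by
$$C\pi_t\,\eta^{-1}\sum_r\frac kr\exp\bigl(-c\delta\eta^{-1/4}(k/r)^{1/8}\bigr).$$
The ratios $k/r$ exceed $1$ and form a geometric sequence of ratio $2$. The factor multiplying $\pi_t$ therefore tends to $0$ with $\eta$, uniformly in $k$. ∎

### 5.5. Proof of Theorem 2.1.

Lemma 5.3.2 with $R=0$, together with (5.2.4) and (5.2.5), gives
$$\sum_nP\{S_n>t\}\sim\frac{\sqrt N\,e^{-I_*}}{\sigma\sqrt q}=\rho\,e^{-I_*}.$$

We turn to the maximum. Fix $x\in[-1,0]$, and put
$$B_n=\{U_n>x\},\qquad B_n^R=B_n\setminus\bigcup_{1\le r\le R}B_{n-rk},\qquad\mathcal G_A=\{n\in\mathcal G:|n-N|\le A\sqrt N\}.$$
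Decomposing according to the first grid point at which $B_n$ occurs, we obtain
$$-\sum_{\substack{n,n'\in\mathcal G_A\\ n-n'>Rk}}P(B_n\cap B_{n'})\ \le\ P\Bigl(\bigcup_{n\in\mathcal G}B_n\Bigr)-\sum_{n\in\mathcal G_A}P(B_n^R)\ \le\sum_{n\in\mathcal G\setminus\mathcal G_A}P(B_n).$$
By (5.2.5), the right hand side is at most $C\eta^{-1}e^{-cA^2}\pi_t$. By Lemma 5.4.1, the double sum is at most $C_A\eta^{-1}\pi_t\sum_{r>R}e^{-c\sqrt{r\eta}}$. In case (III) with $p=0$, it is $o(\pi_t)$ already for $R=0$.

Evaluate the middle sum by Lemma 5.3.2. Let $t$, then $R$, then $A$ tend to infinity, keeping $R=0$ in case (III) with $p=0$. We obtain
$$\pi_t^{-1}P\Bigl\{\max_{n\in\mathcal G}U_n>x\Bigr\}\to e^{-x}\mathcal H^\eta, \tag{5.5.1}$$
where $\mathcal H^\eta$ is as follows, with $p_\infty=\lim_Rp_R$.

If $\gamma\le3/2$, then $k=o(\sqrt N)$ and the middle sum is a Riemann sum. Hence $\mathcal H^\eta=p_\infty/\eta$, or $\mathcal H^\eta=1$ in case (III) with $p=0$. If $\gamma>3/2$, then $k/\sqrt N\to\eta$ and
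$$\mathcal H^\eta=\sum_{s\in\eta\mathbb Z}\sqrt{q_\infty/2\pi}\ e^{-q_\infty s^2/2}\,p_\infty(s).$$

In cases (II) and (III), the grid contains every integer within $2\epsilon N$ of $N$. So (5.2.4) and (5.5.1) with $x=0$ give $P\{M>t\}/\pi_t\to\mathcal H^1$. In case (III) this limit is $1-p$, since $P\{\mathcal E\le-\log p\}=1-p$. In case (II) it is $h$. To see that it is positive, use the second moment inequality, Lemma 5.3.2 and Lemma 5.4.1:
$$P\{M>t\}\ge\Bigl(\sum_{n\in\mathcal G_1}P\{U_n>0\}\Bigr)^2\Big/\sum_{n,n'\in\mathcal G_1}P\{U_n>0,\,U_{n'}>0\}\ge c\pi_t .$$

In case (I), we deduce from (5.2.4), (5.5.1) and Lemma 5.4.2 that
$$\mathcal H^\eta\le\liminf\frac{P\{M>t\}}{\pi_t}\le\limsup\frac{P\{M>t\}}{\pi_t}\le e^\delta\mathcal H^\eta+o(1),$$
where the last term tends to $0$ with $\eta$ for each fixed $\delta$. It only remains to find $\lim_{\eta\to0}\mathcal H^\eta$. If $\gamma\le3/2$, this limit is $\mathcal H_{2H}$ by (2.4).

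Let $\gamma>3/2$. By (2.2), $\omega=q_\infty+(v_2-b^2/v)$, and this is positive by the Cauchy–Schwarz inequality. The constraint $r=1$ in $p_\infty(s)$ then implies all the others, so that
$$p_\infty(s)=E\bigl(1-e^{-\eta(\xi_s+\omega\eta/2)_+}\bigr).$$
By dominated convergence,
$$\mathcal H^\eta\to\int\sqrt{q_\infty/2\pi}\ e^{-q_\infty s^2/2}\,E(\xi_s)_+\,ds=\sqrt{\omega/2\pi},$$
because this mixture of the $\xi_s$ is a centered Gaussian variable of variance $\omega$.

In every case $P\{M>t\}\sim h\rho e^{-I_*}$. Since $I(t)=I_*+o(1)$, the theorem is proved. ∎

### 5.6. Proof of Theorem 2.2.

The argument is that of Breiman's (1965) lemma. By scaling, take $g_*=1$. Let $g'<1$ be the largest of the other coefficients. Choose $0<\zeta_1<\zeta<\zeta_2$ with $\zeta_2(1+g')/2<\zeta$.

The function $\varphi$ is finite on $[0,\zeta)$, and $e^{-\zeta_2t}=o(\overline F(t))$. Potter's bounds applied to $\overline F\circ\log$ give, for large $t$ and all real $y$,
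$$\overline F(t-y)/\overline F(t)\le C(e^{\zeta_1y}+e^{\zeta_2y}).$$
For $n>i_*$, let $R_n=S_n-X_{n-i_*}$. Conditioning on $R_n$ shows that $P\{S_n>t\}/\overline F(t)$ tends to $Ee^{\zeta R_n}$ and is at most $C(Ee^{\zeta_1R_n}+Ee^{\zeta_2R_n})$. This bound is summable in $n$, because $\psi(z)\le\mu z/2$ for small $z>0$, while $g_i\to0$ and $\sum_{i<n}g_i\ge cn^{\gamma/2}$.

Now consider $S_n$ for $n\le i_*$, and $(S_n+S_{n'})/2$ for $n\ne n'$. All their coefficients are at most $(1+g')/2$. By Markov's inequality, each of these variables exceeds $t$ with probability $O(e^{-\zeta_2t})=o(\overline F(t))$.

The union bound now gives the upper estimate. Bonferroni's inequality, applied to arbitrarily many times $n$, gives the lower one. ∎

### 5.7. Proof of Proposition 2.3.

Choose $1<\alpha<\alpha'<\min(2,1/\gamma)$. Let $x_1$ be large and $x_k=e^{x_{k-1}}$. Let $F$ put mass $e^{-x_k^\alpha}$ at each $x_k$, and its remaining mass at $-1$. The assumption on $F$ holds, and $\varphi$ is finite everywhere.

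Take $t=g_0x_k/2$. For $z\ge0$ we have both $\psi(z)\ge zx_k-x_k^\alpha$ and $\psi(z)\ge-C$. Averaging these inequalities gives
$$I(t)\le I_1(t)\le x_k^\alpha/2+C .$$

Write $G_n=\sum_{i<n}g_i$ and $n_*=t^{4/\gamma}$. Markov's inequality with a small fixed parameter gives $P\{S_n>t\}\le e^{-cG_n}$. The times $n>n_*$ thus contribute at most $e^{-ct^2}$ to $P\{M>t\}$. The probability that $X_j\ge x_k$ for some $j\le n_*$ is at most $2n_*e^{-x_k^\alpha}$.

Outside this last event, the $X_j$ with $j\le n_*$ coincide with $\min(X_j,x_{k-1})$. These truncated variables lie in $[-1,\log x_k]$ and have mean at most $\mu$. By Hoeffding's inequality, the truncated process exceeds $t$ at time $n$ with probability at most
$$\exp\Bigl(-\frac{c\,(t+G_n)^2}{\log^2t\,\sum_{i<n}g_i^2}\Bigr)\le\exp\Bigl(-\frac{c\,t^{\alpha'}}{\log^2t}\Bigr).$$
Here we used $(t+G_n)^2\ge t^{\alpha'}G_n^{2-\alpha'}$ and $\gamma(2-\alpha')>(2\gamma-1)_+$. Altogether, $-\log P\{M>t\}\ge x_k^\alpha(1-o(1))$. ∎

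## 6. Proof of Corollary 3.1.

Suppose that $\gamma>1$, and write $x=n_t$. Take $N=\lfloor x\rfloor$ and $\lambda=\kappa/(c_0x^{\gamma-1})$, so that $\lambda t=ax$ and $\lambda g_N=\kappa+O(1/N)$. Let $f$ be twice continuously differentiable near $[0,\kappa]$, with $f(0)=0$. We claim that
$$\sum_{0\le i<N}f(z_i)=x\int_0^1f(w)\,du+O(|f(\kappa)|)+o(1). \tag{6.1}$$

We have $z_0\to0$ and, by (3.1), for $i\ge1$,
$$z_i=w(i/x)+\frac{c_1w'(i/x)}{(\gamma-1)x}+O(x^{1-\gamma}i^{\gamma-3}).$$
The error terms add up to $o(1)$, and so do the squares of $z_i-w(i/x)$. Therefore
$$\sum_{0\le i<N}\bigl(f(z_i)-f(w(i/x))\bigr)\to\frac{c_1}{\gamma-1}\int_0^1(f\circ w)'\,du=\frac{c_1f(\kappa)}{\gamma-1}.$$
Next, write $\{\cdot\}$ for the fractional part. Since $(f\circ w)'$ is integrable, the Riemann–Lebesgue lemma for periodic functions gives
$$\sum_{0\le i<N}f(w(i/x))-x\int_0^{N/x}f(w)\,du=-\int_0^{N/x}(1-\{xu\})(f\circ w)'(u)\,du\to-\frac{f(\kappa)}2 .$$
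Finally, $x\int_{N/x}^1f(w)\,du=O(|f(\kappa)|)+o(1)$. This proves (6.1).

With $f(z)=zm(z)$, relation (6.1) gives $\lambda K_N'(\lambda)=\lambda t+O(1)$. Thus $(N,\lambda)$ is a saddle point. With $f=\psi$, which vanishes at $\kappa$, it gives $K_N(\lambda)=(1-\gamma)ax+o(1)$ by (2.2). Hence $I(t)=\gamma an_t+o(1)$.

It remains to evaluate $\ell$ from (5.3.1). If $\gamma<3/2$, then
$$\kappa^2C_\gamma\,\mathrm{Var}X_1\ \ell^{2\gamma-1}\sim2N^{2\gamma-2}.$$
If $\gamma=3/2$, then $\kappa^2\,\mathrm{Var}X_1\ \ell^2\log(N/\ell)\sim8N$, so that
$$\ell^2\sim\frac{16N}{\kappa^2\,\mathrm{Var}X_1\,\log N}.$$
Theorem 2.1 now gives the first assertion.

If $\gamma=1$, then $g_n-g_\infty$ decays geometrically. Hence $\lambda=\kappa/g_\infty$ and $N=\lfloor t/(g_\infty m(\kappa))\rfloor$ form a saddle point. Then $K_N(\lambda)\to\sum_{i\ge0}\psi(\kappa g_i/g_\infty)$ and $\rho=1/b$, which gives the second assertion. ∎
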